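\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{A degree-sequence form of the multipartite\\ Alon-Boppana-Serre Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb E}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\par\bigskip}

\begin{document}
\maketitle

\begin{abstract}
Mohar proved that if a graph of maximum degree at most $\Delta$ is subcovered by the tree $T_D$ of a degree matrix $D$, then a positive proportion of its eigenvalues exceed $\rho(T_D)-\eps$. For graphs of minimum degree $d$, his proportion is $\Delta^{-O(1/\sqrt\eps)}$. We replace this result by an inequality that holds with no restriction on the degrees, and we determine the best proportion up to a factor depending only on $D$. It is $1/\Delta$ if $T_D$ is finite and $\sqrt\eps/\Delta$ if $T_D$ has two ends, for all $\Delta\ge\Delta_0(D)$. In all other cases it is $\eps/\Delta$, provided that $\Delta\ge e^{C/\sqrt\eps}$. For smaller $\Delta$ we improve the exponent, also for regular graphs. It follows that the Alon-Boppana bound $2\sqrt{d-1}-o(1)$ holds for $n$-vertex graphs of minimum degree $d$ and maximum degree $o(n)$. We also prove Mohar's conjecture on the spectral radii of balls in $T_D$.
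\end{abstract}

{\bf Keywords:} spectral radius, eigenvalue, universal cover, non-backtracking walk.

\medskip
{\bf Math.\,Subj.\,Classification:} 05C50

\section{Introduction}

By the theorem of Alon and Boppana \cite{Al}, the second eigenvalue of a large $d$-regular graph is at least $2\sqrt{d-1}-o(1)$. Serre \cite{Se} showed that a positive proportion of the eigenvalues exceed $2\sqrt{d-1}-\eps$; this also follows from the work of Friedman \cite{Fr} and Nilli \cite{Ni}. Greenberg \cite{Gr} and Cioab\u a \cite{Ci} treated graphs with a common universal cover. Mohar \cite{Mo} went further and only asked that a fixed tree can be mapped to the graph in a locally injective way. The terms in his theorem are defined in Section~\ref{sec:covers}.

\begin{theorem}[Mohar]\label{thm:Mohar}
Let\/ $D$ be a degree matrix. For every $\Delta$ and every $\eps>0$ there is $\mu>0$ such that every $D$-subcovered graph of order $n$ and maximum degree at most $\Delta$ has at least $\mu n$ eigenvalues larger than $\rho(T_D)-\eps$.
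\end{theorem}

Let $\mu(D,\Delta,\eps)$ be the largest such $\mu$. The proof in \cite{Mo} packs balls of radius $r$ and gives $\mu$ of order $(\Delta-1)^{-2r-1}$. For graphs of minimum degree $d\ge3$, where $D=[d]$, the required radius is $r\sim\pi(d-1)^{1/4}/\sqrt\eps$. For general $D$ no bound on $r$ is given, but it is conjectured that $r=O(1/\sqrt\eps)$ suffices \cite[Conjecture 3.2]{Mo}.

The closest related results are the following. Hoory \cite{Ho} and Jiang \cite{Ji} bounded the second eigenvalue of graphs whose average degree stays large after any ball is deleted. This hypothesis gives no information when the diameter is small. Rahman \cite{Ra} obtained average-degree bounds for unimodular networks. For the second eigenvalue of regular graphs there is the linear programming bound of Cioab\u a, Koolen, Nozaki and Vermette \cite{CKNV}. Yang and Koolen \cite{YK} and Gupta \cite{Gu} studied regular graphs of growing degree with bounded second eigenvalue, whose order is at most linear in the degree.

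In this paper we remove the bound on the degrees from Theorem \ref{thm:Mohar}. Our main result, Theorem \ref{thm:main}, is an inequality between the number $m$ of large eigenvalues and the sum of the $m$ largest degrees. Put $\kappa=0$, $\frac12$ or $1$ according as $T_D$ is finite, has two ends, or has infinitely many ends. Together with a matching construction, the inequality shows that for small $\eps$,
\begin{equation}\label{eq:answer}
 \mu(D,\Delta,\eps)=\Theta_D\bigl(\eps^{\kappa}/\Delta\bigr).
\end{equation}
This holds for all $\Delta\ge\Delta_0(D)$ if $\kappa<1$, and for all $\Delta\ge e^{C/\sqrt\eps}$ if $\kappa=1$; see Theorem \ref{thm:sharp}. For minimum degree $d\ge3$ and every $\Delta$ we get
\begin{equation}\label{eq:mindeg}
 \mu([d],\Delta,\eps)\ge\frac{c_d\,\eps^{3/2}}{\Delta+(d-1)^{\pi(d-1)^{1/4}/\sqrt\eps}}\,.
\end{equation}
Thus $\Delta$ is no longer raised to a power depending on $\eps$. For $\Delta=d$, the exponent in (\ref{eq:mindeg}) is half of the one obtained from \cite{Fr,Ni,Mo}, and it agrees with the exponent that \cite{CKNV} gives for the second eigenvalue alone. Mohar's conjecture is proved along the way (Corollary \ref{cor:balls}).

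We do not determine $\mu$ when $\kappa=1$ and $\Delta<e^{C/\sqrt\eps}$. This range contains the open problem of Hoory, Linial and Wigderson \cite[Section 5]{HLW} on the best constant in Serre's theorem, and we comment on it at the end of Section \ref{sec:sharp}.

All graphs are simple. For a finite graph $G$, we write $\nu(G,\theta)$ for the number of eigenvalues of its adjacency matrix $A$ that are larger than $\theta$, and $\Delta_1\ge\Delta_2\ge\cdots$ for its degrees. For $W\subseteq V(G)$, the closed neighborhood of $W$ is $N[W]$, and $\partial W=N[W]\setminus W$. If $H$ is a possibly infinite graph of bounded degree, then $H_r(v)$ is its $r$-ball around $v$, and $\rho(H)$ is the supremum of $\langle f,Af\rangle/\|f\|^2$ over finitely supported $f\ne0$. The letters $c$ and $C$ denote positive constants that depend only on $D$ and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$.

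\section{Subcovers and cores}\label{sec:covers}

A $t\times t$ matrix $D=[d_{ij}]$ is a \DEF{degree matrix} if some finite connected graph $G_0$ has a vertex partition into $t$ nonempty classes in which each vertex of class $i$ has exactly $d_{ij}$ neighbors of class $j$. (An intrinsic description is given in \cite[Section 2]{Mo}.) We assume that $G_0$ has an edge. The universal cover $T=T_D$ of $G_0$ depends only on $D$. Any two vertices of $T$ in the same class are related by an automorphism, and each vertex is within distance $t-1$ of every class. Throughout the paper,
$$\rho=\rho(T),\qquad K=\lfloor\rho^2\rfloor+1 .$$

An \DEF{immersion} is a graph homomorphism that is injective on the neighborhood of each vertex. A finite graph $G$ is \DEF{$D$-subcovered} if each of its vertices lies in the image of some immersion $T\to G$. This is the hypothesis used in the proof of \cite[Theorem 5.1]{Mo}. A single immersion would not suffice, since one could add isolated vertices. Graphs of minimum degree at least $d$ are $[d]$-subcovered, and the two-partite graphs of \cite[Corollary 5.2]{Mo} are subcovered by the corresponding biregular tree.

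We use two simple facts. First, if a finite tree $F$ is immersed in $G$, then its image spans a graph of spectral radius at least $\rho(F)$. This follows by counting closed walks, as in \cite[Theorem 2.2]{Mo}. Second, if $G$ has $l$ pairwise disjoint and non-adjacent vertex sets, each spanning a graph of spectral radius larger than $\theta$, then $\nu(G,\theta)\ge l$ by interlacing.

The cases $\kappa=0,\frac12,1$ correspond to $G_0$ having no cycle, one cycle, or more than one cycle. If $\kappa>0$, the \DEF{core} of $T$ is the union of all its two-way infinite paths. It is a subtree, namely the preimage of the $2$-core of $G_0$. The rest of $T$ consists of finite trees hanging from the core, and every vertex is within distance $R_0=R_0(D)$ of the core. If $\kappa=\frac12$, the core is a path. If $\kappa=1$, every path of length $|V(G_0)|$ in the core contains a vertex with at least three neighbors in the core.

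\section{The spectral radius of balls in trees}

The next lemma finds a small subtree that carries almost the whole spectral radius. Weighting levels by the eigenvector of a path is an idea of Jiang \cite{Ji}.

\begin{lemma}\label{lem:subtree}
Let $Y$ be a forest of bounded degree, let $r\ge1$, and suppose that $0<\theta<\rho(Y)\cos\frac{\pi}{r+2}$. Then $Y$ has a subtree $F$ of radius at most $r$ with
$$\rho(F)>\theta\qquad\mbox{and}\qquad |V(F)|\le5\sum_{j=0}^r(\theta/2)^{2j}.$$
\end{lemma}

\begin{proof}
Take a finitely supported $f$ on one component of $Y$ such that $\langle f,Af\rangle\cos\frac\pi{r+2}>\theta\|f\|^2$. Root this component, and let $|x|$ be the depth of $x$. Put $a_j=\sin\frac{(j+1)\pi}{r+2}$ for $0\le j\le r$, and $a_j=0$ for other integers $j$. Then $\sum a_ja_{j+1}=\cos\frac\pi{r+2}\sum a_j^2$. The functions $f_i(x)=a_{|x|-i}f(x)$, $i\in\mathbb Z$, therefore satisfy
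$$\sum_i\langle f_i,Af_i\rangle=\cos\tfrac\pi{r+2}\,\langle f,Af\rangle\sum_ja_j^2>\theta\sum_i\|f_i\|^2 .$$
Each $f_i$ is supported on $r+1$ consecutive levels. Hence some subtree within $r+1$ consecutive levels has spectral radius larger than $\theta$. Let $F$ be a minimal one. All its vertices are within distance $r$ of its top vertex $o$.

Delete from $F$ a leaf other than $o$. The remaining tree $F'$ has its spectrum in $[-\theta,\theta]$. For $j\ge1$, let $p_j$ be the monic Chebyshev polynomial of degree $j$ for this interval, so that $|p_j|\le2(\theta/2)^j$ there. The vector $p_j(A(F'))e_o$ equals $1$ at every vertex at distance $j$ from $o$. So there are at most $4(\theta/2)^{2j}$ such vertices in $F'$, and the bound follows.
\end{proof}

This settles \cite[Conjecture 3.2]{Mo}.

\begin{corollary}\label{cor:balls}
For every $s\in V(T)$ and $r\ge t$, we have $\rho(T_r(s))\ge\rho\cos\frac{\pi}{r-t+3}$. In particular, $\rho(T_r(s))\ge\rho-Cr^{-2}$ for all $r\ge1$.
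\end{corollary}

\begin{proof}
The ball $T_r(s)$ contains an isomorphic copy of every ball of radius $r-t+1$ in $T$. Apply Lemma \ref{lem:subtree} with this radius.
\end{proof}

\section{A random ray in the core}\label{sec:ray}

In this section and the next one, $T$ is infinite. We construct a positive function on $T$ whose square is comparable to the distribution of a non-backtracking Markov chain. The recursion used below, and its criticality at $\rho$, are familiar from the study of Green functions on trees \cite{La,NW,GK}. We include proofs of what we need.

For an edge $xy$, let $T_{xy}$ be the component of $T-x$ containing $y$. For $\lambda>\rho$, let $\zeta_\lambda(x,y)$ and $g_\lambda(y)$ be the $(y,y)$ entries of $(\lambda-A(T_{xy}))^{-1}$ and $(\lambda-A(T))^{-1}$, respectively. They are positive, invariant under automorphisms, and decreasing in $\lambda$. Taking Schur complements gives
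\begin{equation}\label{eq:rec}
 \frac1{\zeta_\lambda(x,y)}=\lambda-\sum_{z\sim y,\,z\ne x}\zeta_\lambda(y,z),\qquad
 \frac1{g_\lambda(y)}=\lambda-\sum_{z\sim y}\zeta_\lambda(y,z).
\end{equation}
Thus $1/\lambda\le\zeta_\lambda\le\lambda$, and $\zeta=\lim_{\lambda\downarrow\rho}\zeta_\lambda$ takes values in $[1/\rho,\rho]$. If $s=x_0,\dots,x_k=x$ is a path, define
$$\phi_s(x)=\prod_{j=1}^k\zeta(x_{j-1},x_j).$$
In particular $\phi_s(s)=1$, and moving $s$ or $x$ a bounded distance changes $\phi_s(x)$ by a bounded factor. By (\ref{eq:rec}),
\begin{equation}\label{eq:harm}
 (A\phi_s)(x)=\rho\,\phi_s(x)\quad(x\ne s),\qquad 0\le(A\phi_s)(s)\le\rho .
\end{equation}
The $(s,x)$ entry of $(\lambda-A(T))^{-1}$ equals $g_\lambda(s)\prod_j\zeta_\lambda(x_{j-1},x_j)$, and it is symmetric in $s$ and $x$. So the values of $g_\lambda$ at adjacent vertices have ratio at most $\lambda^2$. Since $g_\lambda$ is constant on classes, any two of its values have ratio at most $\lambda^{2t}$. Letting $\lambda\downarrow\rho$, we get
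\begin{equation}\label{eq:sym}
 \phi_s(x)\asymp\phi_x(s).
\end{equation}

\begin{lemma}\label{lem:h}
There is a positive function $h$ on the directed edges of the core, invariant under automorphisms of\/ $T$, such that
$$h(x,y)=\sum_z\zeta(y,z)^2h(y,z),$$
where $z$ runs over the core neighbors of $y$ other than $x$.
\end{lemma}

\begin{proof}
There are finitely many orbits of directed edges of $T$. Let $M$ be the nonnegative matrix that acts on invariant functions by
$$(Mu)(x,y)=\sum_{z\sim y,\,z\ne x}\zeta(y,z)^2u(y,z),$$
and define $M_\lambda$ in the same way from $\zeta_\lambda$. The rows of the resolvent are square summable, so $\sum_kM_\lambda^k\mathbf 1$ converges. Hence $M$ has spectral radius at most $1$.

Suppose that it is less than $1$. Regard the first equation in (\ref{eq:rec}) as a fixed point equation for an invariant function. Its Jacobian at $\lambda=\rho$ and $\zeta$ is similar to $M$. By the implicit function theorem, it has a positive solution for some $\lambda<\rho$. Choose $xy$ with $T_{xy}$ infinite. Multiplying this solution along paths from $y$ gives a positive function $\psi$ on $T_{xy}$ with $A\psi\le\lambda\psi$, whence $\rho(T_{xy})\le\lambda$. This is impossible, since $T_{xy}$ contains arbitrarily large balls of $T$.

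So $M$ has spectral radius $1$. An orbit that lies on a cycle of the digraph of $M$ consists of core edges. Hence the principal submatrix $M^\circ$ on the core edges also has spectral radius $1$. If $\kappa=1$, the $2$-core of $G_0$ is connected and is not a cycle, so a non-backtracking walk leads from any of its directed edges to any other. Then $M^\circ$ is irreducible. If $\kappa=\frac12$, then $M^\circ$ is either irreducible or the direct sum of two irreducible matrices, one for each direction of the core, and these have equal spectral radii by (\ref{eq:sym}). In all cases, the Perron-Frobenius theorem provides $h$.
\end{proof}

For a core vertex $s$, we define the \DEF{random ray} $s=X_0,X_1,\dots$ in the core. The vertex $X_1$ is a uniformly chosen core neighbor of $s$. After a step from $x$ to $y$, the ray moves to the core neighbor $z\ne x$ of $y$ with probability
$$p(x,y,z)=\zeta(y,z)^2h(y,z)/h(x,y)\ge c.$$
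Let $P_s(x)$ be the probability that the ray visits $x$. The product of the transition probabilities telescopes, so for core vertices $s$ and $x$,
\begin{equation}\label{eq:prob}
 P_s(x)\asymp\phi_s(x)^2 .
\end{equation}
Since all vertices are close to the core, it follows that for all $s\in V(T)$ and $k\ge0$,
\begin{equation}\label{eq:level}
 \sum_{\dist(s,x)=k}\phi_s(x)^2\le C .
\end{equation}
If $\kappa=\frac12$, then $\phi_s(x)\asymp1$ for all $s$ and $x$. If $\kappa=1$, the ray has a choice at bounded intervals, so there is $\beta<1$ such that for all $s$ and $x$,
\begin{equation}\label{eq:decay}
 \phi_s(x)\le C\beta^{\dist(s,x)} .
\end{equation}

\section{Deleting vertices from a subcovered graph}\label{sec:delete}

Let $G$ be a $D$-subcovered graph of order $n$, and let $W$ be a vertex set such that $G-W$ has maximum degree at most $K$. We show that deleting $W$ cannot lower the spectral radius of the universal cover by more than $C|N[W]|/n$.

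For $D=[d]$ this follows from the bounds in \cite{Ho,Ji}, which use the stationary non-backtracking walk. For general $D$, immersions chosen at different vertices need not be compatible, and many rays could be funneled into a small set. We will see that funneling requires extra edges, and that extra edges raise the spectral radius.

Choose $R>R_0$ so that every isomorphism $T_R(x)\to T_R(x')$ taking $x$ to $x'$ agrees on the neighbors of $x$ with an automorphism of $T$. Such an $R$ exists by K\"onig's lemma, because there are finitely many orbits of vertices with ordered neighborhoods. Given an immersion $\pi:T\to G$, call $y\in V(T)$ \DEF{full} if $y$ and $\pi(y)$ have the same degree. Call $x$ \DEF{exact} if all vertices of $T_R(x)$ are full. In that case $\pi$ identifies the vertices of $T_R(x)$ with the non-backtracking walks of length at most $R$ from $\pi(x)$. Let $B$ be the set of vertices of $G$ at distance at most $R+1$ from $W$.

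\begin{lemma}\label{lem:test}
Let $\pi:T\to G$ be an immersion, and let $F^\circ$ be a finite subtree of the core with $s\in F^\circ$ and $\pi(F^\circ)\cap B=\emptyset$. Let $F$ be the subtree of\/ $T$ on the vertices within distance $R$ of $F^\circ$. Let $F^+$ be obtained from $F$ by attaching a new leaf to every vertex that is not full. Then $\pi|_F$ extends to an immersion $F^+\to G-W$, and some function $f$ on $F^+$ satisfies
$$\|f\|^2\ge c\sum_{x\in F^\circ}P_s(x),\qquad
 \rho\|f\|^2-\langle f,Af\rangle\le C-c\sum_{x\in F^\circ\ \mathrm{not\ exact}}P_s(x).$$
\end{lemma}

\begin{proof}
Map the new leaf at $y$ to a neighbor of $\pi(y)$ that is not the image of a neighbor of $y$. The image of $F^+$ is within distance $R+1$ of $\pi(F^\circ)$, so it avoids $W$.

First let $f=\phi_s$ on $F$ and $f=0$ on the new leaves. The first inequality follows from (\ref{eq:prob}). By (\ref{eq:harm}),
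$$\rho\|f\|^2-\langle f,Af\rangle\le\rho+\sum_{x\in F,\ y\in V(T)\setminus F,\ x\sim y}\phi_s(x)\phi_s(y).$$
For a term of the sum, let $z$ be the first vertex outside $F^\circ$ on the path from $s$ to $y$. As $y$ is at distance $R+1>R_0$ from $F^\circ$, the vertex $z$ is in the core. The term is at most $CP_s(z)$, and each $z$ occurs boundedly often. The ray leaves $F^\circ$ only once, so the sum is at most $C$.

Now give the new leaf at $y$ the value $\phi_s(y)/\rho$. This lowers $\rho\|f\|^2-\langle f,Af\rangle$ by $\phi_s(y)^2/\rho$. Every non-exact $x\in F^\circ$ is within distance $R$ of such a $y$, and then $P_s(x)\le C\phi_s(y)^2$. Each $y$ serves boundedly many $x$, which gives the second inequality.
\end{proof}

For an immersion $\pi$ and a core vertex $s$ with $\pi(s)\notin B$, let $\tau$ be the first time at which $\pi(X_\tau)\in B$. Let $J$ be the number of non-exact vertices among $X_0,\dots,X_{\tau-1}$.

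\begin{lemma}\label{lem:count}
Let $J_0$ be a constant depending only on $D$, and let $L\ge1$. Suppose that for all such $\pi$ and $s$, with probability at least $\frac12$ we have $\tau\le L$ and $J\le J_0$. Then
$$n\le C\bigl(|W|+L\,|\partial W|\bigr).$$
\end{lemma}

\begin{proof}
At most $C|\partial W|$ vertices outside $W$ are within distance $R+R_0+1$ of $W$. Let $S$ be the set of vertices outside $B$ that are images of core vertices under immersions. Every vertex farther than $R+R_0+1$ from $W$ is within distance $R_0$ of $S$ in $G-W$. Hence
$$n\le|W|+C|\partial W|+C|S|,$$
and it remains to prove that $|S|\le CL|B\setminus W|$.

We define weights $Q(a,u,b)$ for the paths $a,u,b$ in $G$ with $u\notin B$. Suppose that $u=\pi'(x')$ for some immersion $\pi'$ and some core vertex $x'$ that is exact for $\pi'$. Let $a',b'$ be the neighbors of $x'$ mapped to $a,b$. Put $Q(a,u,b)=p(a',x',b')$ if $a'$ and $b'$ are in the core, and $Q(a,u,b)=0$ otherwise. By the choice of $R$, this does not depend on $\pi'$ and $x'$. For all other $u$, put $Q(a,u,b)=1/K$. In both cases,
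\begin{equation}\label{eq:Q}
 \sum_bQ(a,u,b)\le1 .
\end{equation}

Let $a,u,b$ be the image of a core path $x,y,z$ under any immersion. If $y$ is exact, then $Q(a,u,b)=p(x,y,z)$. We claim that $Q(a,u,b)\ge c$ even if $y$ is not exact. Only the first case of the definition needs to be checked. There is a non-backtracking walk of length $R$ beginning with $u,a$. It lifts through $\pi'$ to a path beginning with $x',a'$. Since $R>R_0$, the vertex $a'$ is in the core. The same holds for $b'$, and the claim follows.

For each $v\in S$, fix an immersion $\pi$ and a core vertex $s$ with $\pi(s)=v$. Consider an outcome $s=x_0,\dots,x_k$ of the ray up to time $\tau=k\le L$ with $J\le J_0$, and put $v_j=\pi(x_j)$. By (\ref{eq:sym}) and (\ref{eq:prob}), its probability is
$$P_s(x_k)\le CP_{x_k}(s)\le C\prod_{j=1}^{k-1}p(x_{j+1},x_j,x_{j-1})\le C\prod_{j=1}^{k-1}Q(v_{j+1},v_j,v_{j-1}).$$
In the last step, at most $J_0$ factors change, each by a bounded ratio. Now sum over all $v\in S$ and all such outcomes. The left-hand sides add up to at least $|S|/2$. The walks $v_0,\dots,v_k$ that occur are all distinct. There are at most $L$ values of $k$ and at most $K|B\setminus W|$ choices of $(v_k,v_{k-1})$. For each choice, the products of the weights add up to at most $1$, by (\ref{eq:Q}). Thus $|S|\le CL|B\setminus W|$.
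\end{proof}

\begin{theorem}\label{thm:delete}
Let $Y$ be the union of the universal covers of the components of $G-W$, with $\rho(Y)=0$ if $Y$ is empty. Then $\rho(Y)\ge\rho-C|N[W]|/n$.
\end{theorem}

\begin{proof}
We may assume that $\eta=\rho-\rho(Y)>0$. Take $\pi$ and a core vertex $s$ with $\pi(s)\notin B$. Let $F^\circ$ consist of the core vertices $x$ within distance $\ell$ of $s$ for which the path from $s$ to $x$ avoids $\pi^{-1}(B)$. The immersion of $F^+$ in Lemma \ref{lem:test} lifts to an embedding in $Y$, so $\eta\|f\|^2\le\rho\|f\|^2-\langle f,Af\rangle$. Letting $\ell\to\infty$, we obtain
$$\eta\,\EE\,\tau+\EE J\le C .$$
By Markov's inequality, Lemma \ref{lem:count} applies with $L=C/\eta\ge1$. It gives $n\le C|N[W]|/\eta$.
\end{proof}

\section{Vertices of large degree}

Next we show that a graph with few large eigenvalues has bounded degree outside a set with a small neighborhood. Packing non-adjacent stars is not enough for this. A clique of order $\Delta/2$ with $\Delta/2$ leaves at each vertex has no two non-adjacent stars with an edge, although it has about $\Delta^2/4$ vertices. We therefore combine packing with a trace estimate.

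\begin{lemma}\label{lem:hubs}
Let $G$ be any graph of order $n$, and let $\nu(G,\rho)\le m\le n$. Then there is $U\subseteq V(G)$ such that $G-U$ has maximum degree less than $K$ and
$$|N[U]|\le C(m+\Delta_1+\dots+\Delta_m).$$
\end{lemma}

\begin{proof}
We first prove the bound $|N[U]|\le Cm\Delta$, where $\Delta=\Delta_1$. Let $U$ be the union of a maximal family of vertex-disjoint stars $K_{1,K}$. Then $G-U$ has maximum degree less than $K$, and we may assume that $U\ne\emptyset$. Each star has spectral radius $\sqrt K>\rho$ and is adjacent to at most $(K+1)\Delta$ other stars of the family. Choosing non-adjacent stars greedily shows that $|U|\le Cm\Delta$.

Put $Y=\partial U$. We may assume that $|Y|>2\rho^2|U|$. Let $E$ be the $Y\times U$ submatrix of $A$, and let $P$ be obtained from $E$ by dividing each row by its sum. Write $A_U$ and $A_Y$ for the principal submatrices of $A$ on $U$ and $Y$. On vectors that equal $x$ on $U$, equal $Px/\rho$ on $Y$, and vanish elsewhere, the quadratic form of $A-\rho I$ has the matrix
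$$M=A_U-\rho I+\frac2\rho\,E^{\mathsf T}P+\frac1{\rho^2}\,P^{\mathsf T}(A_Y-\rho I)P .$$
So $M$ has at most $m$ positive eigenvalues, and $\tr M\le\sqrt m\,\|M\|_F$, where $\|\cdot\|_F$ is the Frobenius norm.

The matrix $E^{\mathsf T}P$ is positive semidefinite, with trace $|Y|$ and row sums at most $\Delta$. Hence $\|E^{\mathsf T}P\|_F^2\le\Delta|Y|$. The matrix $P$ has row sums $1$ and column sums at most $\Delta$, so $\|P\|_F^2\le|Y|$ and $\|P\|^2\le\Delta$. Also $\|A_Y\|\le K$ and $\|A_U\|_F^2\le\Delta|U|$. These estimates give $\|M\|_F\le C\sqrt{\Delta|Y|}$. On the other hand, $\tr(P^{\mathsf T}A_YP)\ge0$, so
$$\tr M\ge-\rho|U|+\frac{2|Y|}\rho-\frac{|Y|}\rho\ge\frac{|Y|}{2\rho}.$$
It follows that $|Y|\le Cm\Delta$, as claimed.

This proves the lemma if $m=0$. Otherwise, let $U_0$ consist of $m$ vertices of largest degree. The graph $G-U_0$ has maximum degree at most $\Delta_m$ and at most $m$ eigenvalues larger than $\rho$. Apply the first part to it, and add $U_0$ to the resulting set. The closed neighborhood of the union has at most $m+\Delta_1+\dots+\Delta_m+Cm\Delta_m$ vertices.
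\end{proof}

\section{An Alon-Boppana-Serre theorem for arbitrary degrees}

For an integer $r\ge1$, put
$$\rho_r=\rho\cos\frac\pi{r+2},\qquad b_r=\sum_{j=0}^r(\rho/2)^{2j}.$$

\begin{theorem}\label{thm:main}
For every degree matrix $D$ there is $c>0$ with the following property. Let $G$ be a $D$-subcovered graph of order $n$, let $0<\theta<\rho$, and let $m=\nu(G,\theta)$.

{\rm (a)} If\/ $T$ is infinite, then for every $r\ge1$,
$$\Delta_1+\dots+\Delta_m+m\,b_r\ \ge\ c\,(\rho_r-\theta)\,n .$$

{\rm (b)} If\/ $T$ has at most two ends, then
$$\Delta_1+\dots+\Delta_m+m\ \ge\ c\,(\rho-\theta)^\kappa\,n .$$
\end{theorem}

\begin{proof}
Take $U$ from Lemma \ref{lem:hubs}. In each case we define \DEF{pieces} to be certain subsets of $V(G-U)$ that span graphs of spectral radius larger than $\theta$. We then take a maximal family $Z_1,\dots,Z_l$ of pairwise disjoint and non-adjacent pieces, and put
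$$W=U\cup N[Z_1\cup\dots\cup Z_l].$$
Then $l\le m$, and $G-W$ contains no piece. Every vertex of $N[W]\setminus N[U]$ is within distance $2$ of some $Z_i$ in $G-U$.

(a) We may assume that $\theta<\rho_r$. Let the pieces be all such sets with at most $5b_r$ vertices. Then $|N[W]|\le|N[U]|+Cmb_r$. Let $Y$ be as in Theorem \ref{thm:delete}. If $\theta<\rho(Y)\cos\frac\pi{r+2}$, then the subtree given by Lemma \ref{lem:subtree} projects onto a piece in $G-W$, which is impossible. Hence
$$\rho_r-\theta\le(\rho-\rho(Y))\cos\tfrac\pi{r+2}\le C\,\frac{|N[U]|+mb_r}{n},$$
and (a) follows from the bound on $|N[U]|$.

(b) If $T$ is finite, let the pieces be the images of immersions $T\to G-U$. Every vertex of $G$ lies in an image of $T$, and this image meets $W$. So every vertex is within bounded distance of $W$, and $n\le C|N[W]|\le C(|N[U]|+m)$.

Suppose that $T$ has two ends. By Corollary \ref{cor:balls}, there is a positive integer $\ell\le C(\rho-\theta)^{-1/2}$ such that $\rho(T_\ell(s))>\theta$ for all $s$. Here $P_s(x)\ge\frac12$ on the core. So there is a constant $J_0$ such that, in Lemma \ref{lem:test}, $\rho(F^+)>\rho$ whenever $F^\circ$ contains $J_0$ non-exact vertices. We require a piece to have at most $C_1\ell$ vertices, with at most $C_1$ edges of $G-U$ leaving it. The constant $C_1$ will depend only on $D$. Then
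$$|W|\le|U|+C\ell m,\qquad|\partial W|\le|N[U]|+Cm.$$

Take $\pi$ and a core vertex $s$ with $\pi(s)\notin B$. Follow the core from $s$ in each of the two directions. Stop at the $J_0$th non-exact vertex, or after $\ell$ steps, or just before entering $\pi^{-1}(B)$, whichever comes first. Let $F^\circ$ be the union of the two paths traversed.

Suppose that neither direction is stopped by $B$. Then either $F^\circ$ contains $J_0$ non-exact vertices, or $F$ contains $T_\ell(s)$. In both cases $\rho(F^+)>\theta$. The tree $F^+$ has $O(\ell)$ vertices. An edge can leave its image only at the image of a non-full vertex, of a new leaf, or of a vertex with a neighbor in $T-F$. There are boundedly many such vertices, since $F^\circ$ is a path with at most $2J_0$ non-exact vertices. For a suitable $C_1$, the image of $F^+$ is thus a piece in $G-W$, a contradiction.

So with probability at least $\frac12$ we have $\tau\le\ell+1$ and $J\le J_0$. Lemma \ref{lem:count} now gives $n\le C\ell(|N[U]|+m)$, which proves (b).
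\end{proof}

\begin{corollary}\label{cor:mu}
Let $\Delta\ge1$ and $0<\eps<1$. If $\kappa<1$, then $\mu(D,\Delta,\eps)\ge c\,\eps^\kappa/\Delta$. If $\kappa=1$, then
$$\mu(D,\Delta,\eps)\ge\frac{c\,\eps}{\Delta+e^{C/\sqrt\eps}}\qquad\mbox{and}\qquad
 \mu(D,\Delta,\eps)\ge\frac{c\,\eps^{3/2}}{\Delta+(\rho/2)^{\pi\sqrt{2\rho/\eps}}}\,.$$
\end{corollary}

\begin{proof}
Put $\theta=\rho-\eps$. The first claim is immediate from Theorem \ref{thm:main}(b). If $\kappa=1$, then $T$ contains three infinite rays from one vertex, so $\rho>2$ and $b_r\le C(\rho/2)^{2r}$. Let $x=\pi\sqrt{\rho/(2\eps)}$. Since $\cos u\ge1-u^2/2$, we have
$$\rho_r-\theta\ge\eps\Bigl(1-\frac{x^2}{(r+2)^2}\Bigr).$$
Apply Theorem \ref{thm:main}(a) with $r=\lceil2x\rceil$ and with $r=\lceil x\rceil$.
\end{proof}

For $\rho=2\sqrt{d-1}$, the last bound is (\ref{eq:mindeg}). Theorem \ref{thm:main} also gives an Alon-Boppana theorem with no hypothesis on distances.

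\begin{corollary}
Fix $k\ge1$. If a $D$-subcovered graph has order $n\to\infty$ and maximum degree $o(n)$, then its $k$th largest eigenvalue is at least $\rho-o(1)$.
\end{corollary}

Some restriction on the degrees is needed here, since $K_{d,n-d}$ has minimum degree $d$ and second eigenvalue $0$.

\section{The optimal proportion}\label{sec:sharp}

To show that our bounds are sharp, we need a sparse set whose deletion lowers the spectral radius of $T$ as much as the preceding results allow. We obtain it by completing a finite subtree to a cover, as in M.~Hall's theorem on free groups \cite{Ha}.

\begin{lemma}\label{lem:net}
Suppose that\/ $T$ is infinite and $0<\gamma<1$. There is a finite connected cover $G_1$ of $G_0$, of order at least $c/\gamma$, with a vertex $z$ whose preimage $\tilde Z$ in $T$ satisfies
$$\rho(T-\tilde Z)\le\rho-c\gamma^{1/\kappa}.$$
\end{lemma}

\begin{proof}
Fix a core vertex $z$ of $T$, and put $\omega=\phi_z^2$. If $\kappa=\frac12$, let $F_0$ be the set of core vertices within distance $1/\gamma$ of $z$. If $\kappa=1$, let $F_0$ be the set of core vertices $x$ such that $\omega\ge\gamma$ on the whole path from $z$ to $x$. This set is finite by (\ref{eq:decay}).

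We claim that $|F_0|\asymp1/\gamma$. This is clear if $\kappa=\frac12$. If $\kappa=1$, the random ray from $z$ leaves $F_0$ through each possible vertex with probability at most $C\gamma$, so $|F_0|\ge c/\gamma$. For the upper bound, note that by (\ref{eq:decay}), if $u_0,\dots,u_k$ is a path leading away from a vertex $o$, then
\begin{equation}\label{eq:geom}
 \sum_{j=0}^k\phi_o(u_j)^{-a}\le C\phi_o(u_k)^{-a}\qquad(a=1,2).
\end{equation}
Together with (\ref{eq:prob}), this gives $|F_0|\le C\,\EE\sum_{X_j\in F_0}\omega(X_j)^{-1}\le C/\gamma$.

The lifts of a spanning tree of $G_0$ partition $V(T)$. Let $F$ be the subtree induced on the union of those lifts that meet $F_0$. Then $|V(F)|\asymp1/\gamma$, and $F$ has equally many vertices over each vertex of $G_0$. The edges of $F$ over an edge of $G_0$ form a matching between two fibers. Extending each of these to a perfect matching gives a cover $G_1$ of $G_0$ with spanning tree $F$. The lifts of $F$ from $G_1$ partition $V(T)$. Each is the image of $F$ under an automorphism of $T$, with $z$ corresponding to its only vertex in $\tilde Z$.

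Let $f$ be finitely supported and zero on $\tilde Z$. Fix any $s$, and write $f=g\phi_s$. By (\ref{eq:harm}),
$$\rho\|f\|^2-\langle f,Af\rangle\ge\sum_{uv\in E(T)}\phi_s(u)\phi_s(v)\bigl(g(u)-g(v)\bigr)^2 .$$
On a lift of $F$, the function $\phi_s$ is a multiple of $\phi_y$, where $y$ is the vertex of that lift nearest to $s$. It therefore suffices to prove that for all $y\in V(F)$ and all $g$ with $g(z)=0$,
$$\sum_{x\in V(F)}\phi_y(x)^2g(x)^2\le C\gamma^{-1/\kappa}\sum_{uv\in E(F)}\phi_y(u)\phi_y(v)\bigl(g(u)-g(v)\bigr)^2 .$$
Let $I(x)$ be the sum of $(\phi_y(u)\phi_y(v))^{-1}$ over the edges $uv$ of the path from $x$ to $z$. By the Cauchy-Schwarz inequality, it is enough to show that
\begin{equation}\label{eq:res}
 \sum_{x\in V(F)}\phi_y(x)^2I(x)\le C\gamma^{-1/\kappa}.
\end{equation}
If $\kappa=\frac12$, this holds because $\phi_y\asymp1$ and $|V(F)|\le C/\gamma$.

Let $\kappa=1$. Then $\omega\ge c\gamma$ on $F$. For $x\in V(F)$, let $w$ be the vertex of the path from $z$ to $y$ that is nearest to $x$. The paths from $w$ to $x$ and from $w$ to $z$ both lead away from $y$. Hence, by (\ref{eq:geom}) and (\ref{eq:sym}),
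$$\phi_y(x)^2I(x)\le C+C\,\frac{\phi_y(x)^2}{\phi_y(z)^2}\le C+C\,\frac{\phi_w(x)^2}{\omega(w)} .$$
Since $\phi_w(x)^2=\omega(x)/\omega(w)\ge c\gamma/\omega(w)$, (\ref{eq:decay}) shows that $\dist(w,x)$ is at most $C+C\log(\omega(w)/\gamma)$. Thus it takes at most $C(\omega(w)/\gamma)^{1/2}$ values. By (\ref{eq:level}), the sum of $\phi_w(x)^2$ over all $x$ with a given $w$ is at most $C(\omega(w)/\gamma)^{1/2}$. Using (\ref{eq:geom}) once more, we bound the sum in (\ref{eq:res}) by
$$\frac C\gamma+\frac C{\sqrt\gamma}\sum_w\omega(w)^{-1/2}\le\frac C\gamma+\frac{C}{\sqrt{\gamma\,\omega(y)}}\le\frac C\gamma .$$
This completes the proof.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $D$ there are $\Delta_0$ and $\eps_0>0$ such that
$$\mu(D,\Delta,\eps)\le C\eps^\kappa/\Delta$$
for all $\Delta\ge\Delta_0$ and $0<\eps\le\eps_0$. Consequently, $\mu(D,\Delta,\eps)\asymp\eps^\kappa/\Delta$ in this whole range if $\kappa<1$, and whenever $\Delta\ge e^{C/\sqrt\eps}$ if $\kappa=1$.
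\end{theorem}

\begin{proof}
Let $a$ be the maximum degree of $T$, and put $\Delta_0=2a+1$. If $\kappa=0$, use the complete graph $K_{\Delta+1}$.

Otherwise, apply Lemma \ref{lem:net} with $\gamma=C\eps^\kappa$, where $C$ is so large that $\rho(T-\tilde Z)\le\rho-2\eps$. Free groups are residually finite, so for every $j$ there is a finite cover $G_2$ of $G_1$ of girth larger than $2j$. Let $n$ be its order, let $Z$ be the preimage of $z$ in $G_2$, and put $H=G_2-Z$. Then $|Z|\le C\gamma n$ and $|Z|\le n/2$. Closed walks of length $2j$ in $H$ lift to closed walks in $T-\tilde Z$, so $\tr A(H)^{2j}\le n(\rho-2\eps)^{2j}$. For large $j$ we get
$$\nu(H,\rho-\eps)\le n\Bigl(\frac{\rho-2\eps}{\rho-\eps}\Bigr)^{2j}\le\frac{\gamma n}\Delta .$$

At most $a|Z|$ vertices of $H$ have a neighbor in $Z$. Split them into as few groups of size at most $\Delta-a$ as possible. For each group, add a new clique $K_{a+1}$ and join it completely to the group. The resulting graph $G$ has maximum degree at most $\Delta$. For large $j$, at most $C\gamma n/\Delta$ vertices have been added. By interlacing, $\nu(G,\rho-\eps)\le C\gamma n/\Delta$, while $G$ has at least $n/2$ vertices.

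It remains to check that $G$ is $D$-subcovered. The tree $T$ can be immersed greedily in $K_{a+1}$, and this takes care of the new vertices. For $v\in V(H)$, root $T$ at a preimage of $v$ and follow the covering map $T\to G_2$. When some children of a vertex would be sent to $Z$, send them instead to distinct vertices of the clique joined to its image. Then immerse their descendants greedily in that clique.

The last assertion follows from Corollary \ref{cor:mu}.
\end{proof}

The range left open includes $d$-regular graphs, $d\ge3$. The spectral measure of the $d$-regular tree gives mass of order $\eps^{3/2}$ to the top $\eps$ of the spectrum. One might therefore expect $\mu([d],\Delta,\eps)$ to have order $\min\{\eps/\Delta,\eps^{3/2}\}$, but this is false. Huang, McKenzie and Yau \cite{HMY} proved that for a random $d$-regular graph of order $n$, a fixed positive multiple of $n^{2/3}(\lambda_2-2\sqrt{d-1})$ converges to the Tracy-Widom law, whose support is the real line. So for every $M$ there are arbitrarily large $d$-regular graphs with $\lambda_2\le2\sqrt{d-1}-\eps$, where $\eps=Mn^{-2/3}$. These give $\mu([d],d,\eps)\le(\eps/M)^{3/2}$. We do not know whether $\mu([d],d,\eps)$ is at least a power of $\eps$. Such a bound would make the error term in the Alon-Boppana theorem a negative power of $n$.

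\section{Negative eigenvalues}

The same method strengthens \cite[Theorem 7.2]{Mo} on graphs without short odd cycles.

\begin{theorem}
Suppose that\/ $T$ is infinite, $r\ge1$ and $0<\theta<\rho$. Let $G$ be a $D$-subcovered graph of order $n$ with no odd cycle of length at most $2r+1$. If $m$ is the number of eigenvalues of $G$ smaller than $-\theta$, then
$$\Delta_1+\dots+\Delta_m+m\,b_r\ge c\,(\rho_r-\theta)\,n .$$
\end{theorem}

\begin{proof}
The graph $G$ is triangle-free. So the stars in Lemma \ref{lem:hubs} are induced and have the eigenvalue $-\sqrt K$, and $\tr(P^{\mathsf T}A_YP)=0$. That lemma therefore holds with $-A$ in place of $A$, using the vectors that equal $x$ on $U$ and $-Px/\rho$ on $Y$.

Now repeat the proof of Theorem \ref{thm:main}(a), requiring pieces to have an eigenvalue smaller than $-\theta$. The subtree from Lemma \ref{lem:subtree} projects into an $r$-ball of $G$, and every such ball is bipartite. Hence its image spans a graph with symmetric spectrum, and is again a piece.
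\end{proof}

\end{document}
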